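\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ddb}{\partial_z\partial_{\bar z}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title[Toeplitz band matrices and Gaussian perturbations]{Interior eigenvalue density of Toeplitz band matrices under Gaussian perturbations of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an $N\times N$ Toeplitz band matrix plus $\delta$ times a complex Gaussian matrix. We find the average density of eigenvalues, pointwise and with a small relative error, in the regions of non-zero winding number. The result holds for every $\delta>0$ and, away from singular points of the symbol curve, at every distance $\gg1/N$ from that curve. For bi-diagonal matrices it gives necessary and sufficient conditions for the density law of Sj\"ostrand and Vogel.
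\vskip.3cm
\noindent\textsc{R\'esum\'e.} Pour une matrice de Toeplitz \`a bande perturb\'ee par un bruit gaussien d'intensit\'e quelconque, nous d\'eterminons la densit\'e moyenne du spectre dans les r\'egions d'indice non nul, jusqu'\`a une distance $\gg 1/N$ de la courbe du symbole.
\end{abstract}
\maketitle

\section{Introduction and main results}

The resolvent of a non-normal matrix can be very large far from the eigenvalues, and a small amount of noise then moves the spectrum a long way \cite{TE}. For a Toeplitz band matrix, polynomially small noise sends most eigenvalues to the curve traced by the symbol \cite{BPZ,SV3}. A few eigenvalues remain in the regions around which the curve winds. This paper is about their average density.

Let $p(\zeta)=\sum_{l=-N_-}^{N_+}p_l\zeta^l$ with $N_\pm\ge0$, and let $T(p)=(p_{k-j})_{j,k\ge1}$ act on $\ell^2(\{1,2,\dots\})$. Put
\[
P=1_{[1,N]}T(p)1_{[1,N]},\qquad P_\delta=P+\delta Q,\quad \delta>0,
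\]
where $Q$ is an $N\times N$ matrix with independent $\mathcal N_{\C}(0,1)$ entries. The average density of eigenvalues is the smooth function $\xi$ such that
\[
\E\sum_{\lambda\in\sigma(P_\delta)}\varphi(\lambda)=\int\varphi(z)\xi(z)\,L(dz),\qquad\varphi\in\mathcal C_0(\C),
\]
with $L$ the Lebesgue measure.

Transposition preserves $\xi$ and reverses the orientation of $p(S^1)$, so it is enough to treat positive winding numbers. We fix $r_1\in\,]0,1[$ and a set $\Omega\subset\C\setminus p(S^1)$ on which the winding number equals $m\ge1$. We assume that
\begin{equation}\label{H}
p'(\zeta)\ne0\quad\text{whenever } r_1\le|\zeta|\le1\text{ and }p(\zeta)\in\overline\Omega .
\end{equation}
If $p'\neq0$ on $S^1$, which is the generic case, then for $r_1$ close to $1$ we may take for $\Omega$ the \emph{whole} set of points of winding number $m$. Self-intersections of the curve are allowed. For other symbols it suffices to remove fixed small discs around the finitely many points $p(\zeta)$ with $|\zeta|=1$, $p'(\zeta)=0$. Constants depend only on $p$, $\Omega$, $r_1$.

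Where the winding number is $m$, the polynomial $\zeta^{N_-}(p(\zeta)-z)$ has $N_-+m$ roots $\zeta_\nu$ in the unit disc. With $\mu$ the normalized arc length on $S^1$, let
\begin{equation}\label{K}
q(\zeta)=\prod_{|\zeta_\nu|<1}\Big(1-\frac{\zeta_\nu}{\zeta}\Big),\quad
K(z)=\det\Big(\int\frac{\zeta^{k-j}}{|q(\zeta)|^2}\,d\mu\Big)_{1\le j,k\le m},\quad
\xi_0=\frac2\pi\ddb\ln K .
\end{equation}
Let $d=\operatorname{dist}(z,p(S^1))$ and $r=\max(r_1,\max_{|\zeta_\nu|<1}|\zeta_\nu|)$, and put
\[
X=\frac{Nr^N(1-r)^2}{\delta},\qquad Y=\frac{N\delta^2(1-r)^2}{d^3}.
\]

Consider the bi-diagonal symbol $p=a\zeta+b/\zeta$, $0<|b|<|a|$. Here $m=1$, $d\asymp1-r$, and \eqref{H} holds on the whole interior of the ellipse $p(S^1)$ for any $r_1>|b/a|^{1/2}$. Let $\Sigma_\rho$ be the filled ellipse on which both roots have modulus $\le\rho$. Sj\"ostrand and Vogel \cite[Theorem 1.1]{SV2} proved, up to a measure of mass $\le Ne^{-N^2}$, that
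\begin{equation}\label{SV}
\xi=\xi_0\big(1+\mO(X+\delta N^3)\big).
\end{equation}
They assume that $X+\delta N^3\ll1$, that $\delta\ge e^{-N/C}$ and $r\le 1-2/N$, and that $z$ lies outside the neighbourhood $\Sigma_{r_1}$ of the focal segment. Our first result contains \eqref{SV}.

\begin{theo}\label{thm1}
We have $\xi_0\asymp(1-r)^{-2}$ on $\Omega$. There are $c,C>0$ such that if $z\in\Omega$, $Nd\ge C$ and $X+Y\le c$, then
\[
\xi(z)=\xi_0(z)\big(1+\mO(X^2+Y)\big).
\]
\end{theo}

The main result removes all conditions on $\delta$. For $t\ge0$ let
\[
I_k(t)=\int\frac{d\mu}{(|p-z|^2+t)^k},\qquad J(t)=\int\frac{(p-z)\,d\mu}{(|p-z|^2+t)^2},\qquad\Theta(z)=N\delta^2I_1(0).
\]
Let $H_{-1}$ be the standard normal density, $H_k(\tau)=\int_0^\infty\frac{u^k}{k!}H_{-1}(u+\tau)\,du$ for $k\geq 0$, and
\[
\psi_m(\tau)=m!\,\frac{H_m(\tau)H_{m-1}(-\tau)}{H_{-1}(\tau)},\qquad\Psi_m(\tau)=\int_\tau^\infty\psi_m .
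\]
Let $\sigma_1\le\dots\le\sigma_N$ be the singular values of $P-z$, with orthonormal bases such that $(P-z)e_i=\sigma_if_i$. Finally, with $Q^0$ an $m\times m$ standard complex Gaussian matrix, let
\[
\Phi_m(\lambda_1,\dots,\lambda_m)=\E\ln\big|\det(\operatorname{diag}(\sqrt{\lambda_i})+Q^0)\big|^2 .
\]

\begin{theo}\label{thm2}
There are $c,C>0$ such that the following holds for all $\delta>0$ and all $z\in\Omega$ with $Nd\ge C$. We have $X^2Y\le e^{-cNd}\le c$, so that at least one of the two cases below occurs.

{\rm(i)} Assume $X\le1$. Evaluate $I_1,I_2,J$ at the smallest $t\ge0$ with $N\delta^2I_1(t)\le1$, and put $\tau=\sqrt{N/I_2}\,\big((N\delta^2)^{-1}-I_1-tI_2\big)$. Then
\begin{equation}\label{all}
\xi=\Big(1_{\{\Theta\le1\}}\,\xi_0+\frac{\sqrt{NI_2}}{\pi}\Psi_m(\tau)+\frac{N|J|^2}{\pi I_2}\psi_m(\tau)\Big)\Big(1+\mO\big(X^2+(Nd)^{-1/4}\big)\Big).
\end{equation}
If moreover $1-\Theta\ge(Nd)^{-1/2}$, then
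\begin{equation}\label{sub}
\xi=\frac1\pi\ddb\ln\frac{K^2}{(1-\Theta)^m}\cdot\Big(1+\mO\Big(X^2+\frac{\min(1,Y)}{Nd\,(1-\Theta)^2}\Big)\Big).
\end{equation}

{\rm(ii)} Assume $Y\le c$. Then
\begin{equation}\label{layer}
\xi=\frac1\pi\ddb\Big[\Phi_m\Big(\frac{\sigma_1^2}{\delta^2},\dots,\frac{\sigma_m^2}{\delta^2}\Big)+\sum_{i>m}\ln\sigma_i^2\Big]\cdot\big(1+\mO(Y+e^{-cNd})\big).
\end{equation}
For $m=1$ this becomes
\begin{equation}\label{layer1}
\xi=e^{-\sigma_1^2/\delta^2}\Big(\xi_0+\frac{|(e_1|f_1)|^2}{\pi\delta^2}\Big)\big(1+\mO(Y+e^{-cNd})\big).
\end{equation}
\end{theo}

Since $\min(X^2,Y)\le e^{-cNd/2}$, the theorem gives $\xi$ with relative error $\mO((Nd)^{-1/4})$, uniformly for $0<\delta<\infty$. As $\delta$ grows at a fixed $z$, the density starts exponentially small, crosses the layer described by \eqref{layer}, and settles at $\xi_0$. It leaves this value when $\delta$ reaches the order $N^{-1/2}$. At $\Theta=1$ it passes through an edge profile that depends on the winding number. Formula \eqref{sub} shows that $\xi/\xi_0-1\asymp Y$ when $X^2\ll Y\ll1$, so the term $Y$ in Theorem \ref{thm1} is sharp for every symbol. In the setting of \cite{SV2} both smallness conditions are necessary.

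\begin{theo}\label{thm3}
Let $p=a\zeta+b/\zeta$, $0<|b|<|a|$. Let $\delta>0$ and $r_0\ge|b/a|^{1/2}+1/C$ depend on $N$, with $\delta\to0$ and $N(1-r_0)\to+\infty$. Then $\xi/\xi_0\to1$ uniformly on $\Sigma_{r_0}$ if and only if
\[
\frac{Nr_0^N(1-r_0)^2}{\delta}\to0\qquad\text{and}\qquad\frac{N\delta^2}{1-r_0}\to0 .
\]
\end{theo}

At a fixed distance from the curve, the band structure is not needed. For a general symbol we define $K$ by \eqref{K}, where $\ln q$ is the negative frequency part of $\ln(\zeta^{-m}(p-z))$.

\begin{theo}\label{thm4}
Let $p\in H^s(S^1)$, $s>1/2$, and let $\Omega\subset\C\setminus p(S^1)$ be a compact set on which the winding number is $m\ge1$. If $N^s\delta\to\infty$ and $\sup_\Omega\Theta\le1-1/C$, then $\xi=\pi^{-1}\ddb\ln\big(K^2(1-\Theta)^{-m}\big)+o(1)$ uniformly on $\Omega$.
\end{theo}

We do not treat the strip $d=\mO(1/N)$, the points of winding number zero, or shrinking neighbourhoods of the points excluded by \eqref{H}.

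We now turn to earlier work. For the Jordan block, Davies and Hager \cite{DH} bounded the number of interior eigenvalues, and Sj\"ostrand and Vogel \cite{SV1} proved the analogue of \eqref{SV}. Basak and Zeitouni \cite{BZ} showed, for all band matrices and $\delta=N^{-\gamma}$, $\gamma>1/2$, that the eigenvalues at a fixed distance from the curve converge in law to the zeros of a random analytic function. Bordenave, Capitaine and Chapon \cite{BCC}, following \cite{BC}, extended this to $\delta\asymp N^{-1/2}$ and to subexponentially small $\delta$, outside the support of the limiting spectral measure. The factor $(1-\Theta)^{-1}$ already appears in their covariance kernel. These last three papers allow non-Gaussian noise. Their theorems concern convergence in law on fixed sets, and give neither the density at finite $N$ nor a rate. For $\tau\to-\infty$, \eqref{all} reduces to $N$ times the known density of the limiting measure, see \cite{BCCh}. The functions $H_k$ were found at the spectral edge by Liu and Zhang \cite{LZ1,LZ2}, for finite rank and for normal deformations of the Ginibre ensemble.

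Our starting point is a Kac--Rice formula for an eigenvalue together with its eigenvector, which is due in essence to Maltsev and Osman \cite{MO} and to Fyodorov \cite{Fy}. We derive the version that we need in Section \ref{exact}. The new step is Section \ref{reduce}, where we evaluate it with a relative error for an \emph{arbitrary} matrix with $m$ small singular values. Section \ref{symbol} supplies the Toeplitz estimates. They quantify the splitting of singular values of Roch and Silbermann \cite{RS}; related estimates near the curve are in \cite{BVZ}. The quantity $\ddb\ln K$ is, up to sign, the trace of the Cowen--Douglas curvature \cite{CD} of the bundle $\ker(T(p)-z)$. The theorems are proved in Section \ref{final}.

\section{The symbol and the singular values of $P-z$}\label{symbol}

Let $z\in\Omega$, $T=T(p)$, $\alpha=1-r$ and $D=(d^2+t)^{1/2}$ with $t\geq0$. Since $r\ge r_1$, we have $r^{-1/\alpha}=\mO(1)$. Define $\phi$ by $1/q=\sum_{k\ge0}\phi(k)\zeta^{-k}$, and $\phi(k)=0$ for $k<0$.

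\begin{lemma}\label{fact}
We have $d\le C\alpha$ and $|\phi(k)|\le Cr^k$, the coefficients of $\partial_zq$ are bounded, and
\begin{equation}\label{Ik}
I_k(t)\asymp D^{-2k}\min(D,1),\qquad k=1,2 .
\end{equation}
The operator $T-z$ has a right inverse of norm $\le C/d$. Its kernel has the basis $\phi(\cdot-j)$, $1\le j\le m$, whose Gram determinant is $K$.
\end{lemma}

\begin{proof}
We may assume $p_{N_+}\ne0$, and $N_+\ge1$ since $m\ge1$. The set $\Omega$ is bounded, hence so are all the roots $\zeta_\nu$. By \eqref{H} and compactness there is $c_0\in\,]0,r_1/2[$ such that every root with $r_1-c_0\le|\zeta_\nu|\le1+c_0$ is simple and at distance $\ge c_0$ from the others. Therefore $|p(\zeta)-z|\asymp\min_\nu|\zeta-\zeta_\nu|$ on $S^1$. This gives \eqref{Ik} and $d\asymp\min_\nu||\zeta_\nu|-1|\le C\alpha$.

Write $p-z=\zeta^mq\,q_+$ with $q_+=p_{N_+}\prod_{|\zeta_\nu|>1}(\zeta-\zeta_\nu)$. Differentiation in $z$ gives a linear system for the coefficients of $\partial_zq$ and $\partial_zq_+$, whose determinant is the resultant of the two factors. It is bounded away from $0$, because the inner roots are at distance $\ge c_0$ from the outer ones. So $\partial_zq=\mO(1)$.

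Let $1/q_+=\sum_{k\ge0}\phi_+(k)\zeta^k$. In the Cauchy integrals for $\phi$ and $\phi_+$, move the contours to circles at distance $\ge1/C$ from the roots, with radii in $[r_1-c_0,r_1]$ and $[1+c_0/2,1+c_0]$. We get
\[
\phi(k)=\sum c_\nu\zeta_\nu^k+\mO(r_1^k),\qquad\phi_+(k)=\sum c_\nu\zeta_\nu^{-k}+\mO((1+c_0/2)^{-k}),
\]
where the sums run over the roots crossed and $c_\nu=\mO(1)$. In particular $|\phi(k)|\le Cr^k$. The quotient of an inner and an outer root stays away from $1$. Summing geometric series, we obtain uniformly in $l$
\begin{equation}\label{geo}
\sum_{i=0}^l\phi(k+i)\phi_+(k'+i)=\mO(e^{-d(k+k')/C}),\qquad k,k'\ge0 .
\end{equation}
Now $T-z=T(q_+)T(\zeta^m)T(q)$, and the outer factors are triangular and invertible. This identifies the kernel, and Parseval's formula gives the Gram determinant. The right inverse $T(q)^{-1}T(\zeta^{-m})T(q_+)^{-1}$ has entries $\sum_{l\ge1}\phi(j-m-l)\phi_+(k-l)$. They are $\mO(e^{-d|j-k|/C})$ by \eqref{geo}, so the norm is $\mO(1/d)$.
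\end{proof}

Let $\Pi$ be the orthogonal projection onto $\ker(T-z)$. Let $R$ be the right inverse of $T-z$ with $\Pi R=0$.

\begin{lemma}\label{kernel}
For a unit vector $e\in\ker(T-z)$ and $l\ge0$,
\begin{equation}\label{tails}
\|1_{>l}\,e\|\le Cr^l,\qquad\|1_{>l}\,Re\|\le C(l+1/\alpha)r^l .
\end{equation}
Moreover $\ddb\ln K=\|R\Pi\|_{\rm HS}^2\asymp\alpha^{-2}$.
\end{lemma}

\begin{proof}
Let $n_0=N_-+m$. Choose $j\in\,]m,m+\lceil1/\alpha\rceil]$ with $\sum_{j-n_0\le k<j}|e(k)|^2\le C\alpha$. Since $T(q)e$ vanishes beyond $m$, the vector $T(q)1_{\ge j}e=-1_{\ge j}T(q)1_{<j}e$ is supported in $[j,j+n_0[$ and has norm $\mO(\sqrt\alpha)$. Hence $|e(k)|\le C\sqrt\alpha\,r^k$ for $k\ge j$. As $r^{-j}=\mO(1)$, the first bound follows.

Next vary $z$ while keeping $T(q)e$ fixed. The derivative $e'=-T(q)^{-1}T(\partial_zq)e$ solves $(T-z)e'=e$, so $Re=e'-\Pi e'$. It is the convolution of $e$ with a sequence $\mO(r^k)$ supported in $k\ge0$. Thus the second bound holds for $e'$, and then for $\Pi e'$ by the first bound.

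Given an orthonormal basis $(u_j)$ of the kernel, the vectors $(1-(z'-z)R)^{-1}u_j$ form a holomorphic frame of $\ker(T-z')$. Its Gram matrix is $\delta_{jk}+|z'-z|^2(Ru_j|Ru_k)+\mO(|z'-z|^3)$. A holomorphic change of frame adds a harmonic function to $\ln K$. Hence $\ddb\ln K=\|R\Pi\|^2_{\rm HS}\le C\alpha^{-2}$.

Since $\|Re\|\ge\|e\|/\|T-z\|$, it is enough to prove the lower bound for small $\alpha$. Then $r=|\zeta_1|$, say. Take $e(k+1)=\phi(k)$ and $v(k+1)=k\zeta_1^k$. We have $\|e\|\le C\alpha^{-1/2}$ and
\[
|(e|v)|=\Big|x\partial_x\prod_{|\zeta_\nu|<1}(1-\zeta_\nu x)^{-1}\Big|_{x=\bar\zeta_1}\ge\frac{\alpha^{-2}}C,\qquad
\|(T-z)^*v\|\le\Big\|\frac{p-z}{(\zeta-\zeta_1)^2}\Big\|_{L^2(\mu)}\le C\alpha^{-1/2}.
\]
As $(e|v)=(Re|(T-z)^*v)$, we get $\|Re\|\ge\|e\|/(C\alpha)$.
\end{proof}

\begin{prop}\label{sing}
If $Nd$ is large enough, then
\begin{gather}
\sigma_m\le C\alpha r^N,\qquad\sigma_{m+1}\ge d/C,\qquad|(e_j|f_i)|\le CN\alpha r^N\quad(i,j\le m),\label{split}\\
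\sum_{j\le m<i}\frac{|(e_j|f_i)|^2+|(e_i|f_j)|^2}{\sigma_i^2}=\pi\xi_0\Big(1+\mO\Big(\frac{N\alpha^2r^N}{d}\Big)\Big).\label{curv}
\end{gather}
Moreover, for all $t\ge0$ and $k=1,2$,
\begin{equation}\label{traces}
\begin{gathered}
\sum_{i>m}\frac1{(\sigma_i^2+t)^k}=NI_k+\mO(D^{-2k}),\qquad
\sum_{i>m}\frac{\sigma_i(e_i|f_i)}{(\sigma_i^2+t)^2}=N\bar J+\mO(D^{-3}),\\
\sum_{i,j>m}\frac{|(e_j|f_i)|^2}{(\sigma_i^2+t)(\sigma_j^2+t)}=NI_2+\mO(D^{-4}).
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Let $A=P-z$. The reflection $k\mapsto N+1-k$ conjugates $A$ to $A^t$. Let $0\le\chi\le1$ equal $1$ on $[1,N/3]$ and $0$ beyond $2N/3$, with slope $\mO(1/N)$. If $u\in\C^N$ and $\Pi\chi u=0$, Lemma \ref{fact} gives
\[
\|\chi u\|\le Cd^{-1}\|A\chi u\|\le Cd^{-1}(\|Au\|+N^{-1}\|u\|).
\]
The same bound holds for $(1-\chi)u$ by reflection, since $(T-z)^t$ is bounded below by $d/C$. So $\|Au\|\ge d\|u\|/C$ on a subspace of codimension $\le m$, and $\sigma_{m+1}\ge d/C$.

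Now let $\chi_1(k)=\min(1,\alpha(N-k)_+)$, and let $e$ be a unit vector in $\ker(T-z)$. Commuting $T$ with $\chi_1$ and using \eqref{tails}, we get
\begin{equation}\label{quasi}
\chi_1e=e+\mO(r^N),\qquad A\chi_1e=\mO(\alpha r^N),\qquad A\chi_1Re=\chi_1e+\mO(N\alpha r^N).
\end{equation}
This bounds $\sigma_m$. It also shows that the projection $\Pi_N$ onto the span of $e_1,\dots,e_m$ satisfies $\|\Pi_N-\Pi\|\le C\vartheta$, where $\vartheta=\alpha r^N/d\le N\alpha r^N$. The reflection composed with complex conjugation intertwines $A$ and $A^*$, so it maps this span to that of $f_1,\dots,f_m$. For two unit vectors $e,\tilde e$ of the kernel, cut $[1,N]$ into intervals of length about $1/\alpha$ and apply \eqref{tails} on each. This gives $\sum_{k\le N}|e(k)\tilde e(N+1-k)|\le CN\alpha r^N$, which completes \eqref{split}.

Let $A^+=\sum_{i>m}\sigma_i^{-1}e_if_i^*$. By the same symmetry, the left side of \eqref{curv} is $2\|A^+\Pi_N\|^2_{\rm HS}$. Apply $A^+$ to the last relation in \eqref{quasi}. Since $A^+A=1-\Pi_N$, $\Pi R=0$ and $\|A^+\|\le C/d\le CN$, we get $A^+\Pi_Ne=Re+\mO(N\vartheta)$. Hence $\|A^+\Pi_N\|_{\rm HS}=\|R\Pi\|_{\rm HS}+\mO(N\vartheta)$. Lemma \ref{kernel} now gives \eqref{curv}, as $N\alpha\vartheta\le C/(Nd)$.

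Let $A'$ be obtained from $A$ by replacing $\sigma_1,\dots,\sigma_m$ with $d$. Up to the stated errors, the sums in \eqref{traces} are the traces of
\[
(A'^*A'+t)^{-k},\qquad(A'^*A'+t)^{-2}A'^*,\qquad(A'A'^*+t)^{-1}(A'^*A'+t)^{-1}.
\]
The norms of these matrices are $\mO(D^{-2k})$, $\mO(D^{-3})$, $\mO(D^{-4})$. The same bounds hold if $A'$ is replaced by the circulant matrix with symbol $p-z$, and this replacement changes the three matrices by matrices of bounded rank. The circulant traces are Riemann sums for $NI_k$, $N\bar J$, $NI_2$, with errors bounded by the total variations of the integrands. These integrands are trigonometric rational functions of bounded degree, so their variations are at most $C$ times their suprema.
\end{proof}

\section{Preparations: an exact formula for the density}\label{exact}

In this section and the next, $M$ and $B$ are arbitrary $N\times N$ matrices and constants depend only on $m$. The function $F(M)=\E\ln|\det(M+Q)|^2$ is smooth and plurisubharmonic, and depends only on the singular values of $M$. Let
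\[
\cL_M(B)=\partial_w\partial_{\bar w}F(M+wB)|_{w=0}
\]
be its Levi form. By the Poincar\'e--Lelong formula, $\cL_M(B)/\pi$ is the average density at $0$ of the zeros of $w\mapsto\det(M+wB+Q)$. In particular,
\begin{equation}\label{xiL}
\pi\xi(z)=\cL_M(B)\quad\text{for}\quad M=\operatorname{diag}(\sigma_i/\delta),\quad B_{ij}=(e_j|f_i)/\delta .
\end{equation}

From now on $M=\operatorname{diag}(s_i)$ with $0\le s_1\le\dots\le s_N$. Put $\lambda_i=s_i^2$ and $g_i=(\lambda_i+u)^{-1}$. Equip $\Delta_N=\{x\in[0,1]^N;\ \sum x_i=1\}$ with $dx=dx_1\cdots dx_{N-1}$, and write
\[
\langle\varphi\rangle=\int_0^\infty\!\!\int_{\Delta_N}\varphi(u,x)\,e^{-u-\lambda\cdot x}\prod_{i=1}^N(\lambda_i+u)\,dx\,du .
\]

\begin{prop}[cf.\ \cite{Fy,MO}]\label{KR}
We have $\cL_M(B)=\langle W\rangle$, where
\begin{equation}\label{W}
W=u\sum_lg_lx_l\sum_{i,j}g_ix_j|B_{ij}|^2+\sum_{i\ne j}\lambda_ig_i^2x_ix_j|B_{ij}|^2+\Big|\sum_is_ig_ix_iB_{ii}\Big|^2 .
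\end{equation}
For $x\in\Delta_N$, $W\prod_i(\lambda_i+u)$ is a polynomial in $u$ of degree $<N$ with non-negative coefficients.
\end{prop}

\begin{proof}
By continuity we may take $B$ invertible. The zeros of the determinant are then almost surely simple. They correspond bijectively to the zeros $(w,[v])\in\C\times\mathbf{CP}^{N-1}$ of the non-degenerate Gaussian section $(M+wB+Q)v$. For a unit vector $v$, $Qv$ is independent of $Q|_{v^\perp}$. We use $v+v^\perp$ as a chart at $[v]$. The volume of $\mathbf{CP}^{N-1}$ is $\pi^{N-1}/(N-1)!$, so the Kac--Rice formula \cite[Chapter 6]{AW} gives
\[
\cL_M(B)=\frac1{(N-1)!}\int e^{-\|Mv\|^2}\|Bv\|^2\,\E|\det(M_v+Q')|^2\,dv .
\]
Here $dv$ is the uniform probability on the unit sphere, $M_v:v^\perp\to(Bv)^\perp$ is the compression of $M$, and $Q'$ is standard Gaussian of size $N-1$. Distinct minors of $Q'$ are orthogonal, and those of order $k$ have second moment $k!$. Hence
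\[
\E|\det(M_v+Q')|^2=\int_0^\infty e^{-u}\det(M_v^*M_v+u)\,du .
\]
Let $G=\operatorname{diag}(g_i)$. Jacobi's identity for complementary minors, applied to
\[
\begin{pmatrix}\sqrt u&M\\-M&\sqrt u\end{pmatrix}^{-1}=\begin{pmatrix}\sqrt u\,G&-MG\\MG&\sqrt u\,G\end{pmatrix}
\]
and to the plane spanned by $(Bv,0)$ and $(0,v)$, gives
\[
\|Bv\|^2\det(M_v^*M_v+u)=\prod_i(\lambda_i+u)\,\big[u(Gv|v)(GBv|Bv)+|(Bv|MGv)|^2\big].
\]
Write $v_j=\sqrt{x_j}e^{i\omega_j}$. Then $x$ has the law $(N-1)!\,dx$, and the average of the bracket over the phases is $W$. Both claims follow.
\end{proof}

Since $(\lambda_i+u)g_i=1$, the formula can be rewritten as
\begin{equation}\label{kc}
\begin{gathered}
\cL_M(B)=\sum_{i,j}k_{ij}|B_{ij}|^2+\sum_{i\ne j}c_{ij}s_is_jB_{ii}\overline{B_{jj}},\\
k_{ij}=\Big\langle g_ix_j\Big(x_i+u\sum_{l\ne i}g_lx_l\Big)\Big\rangle,\qquad c_{ij}=\langle g_ig_jx_ix_j\rangle .
\end{gathered}
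\end{equation}
We have $k_{ij}=k_{ji}$, because $F$ is invariant under transposition.

We also need some facts about $\psi_m$ and $\Psi_m$. Put $U_k=H_k(\tau)/H_{-1}(\tau)$ and $V_k=H_k(-\tau)$. For $k\ge0$, integration by parts and differentiation give
\[
(k+1)U_{k+1}=U_{k-1}-\tau U_k,\quad(k+1)V_{k+1}=V_{k-1}+\tau V_k,\quad U_k'=-(k+1)U_{k+1},\quad V_k'=V_{k-1}.
\]
As $\tau\to+\infty$, $U_k=\tau^{-k-1}(1+\mO(\tau^{-2}))$ and $k!V_k=\tau^k(1+\mO(\tau^{-2}))$. It follows that
\begin{equation}\label{wron}
(m+1)!\,(U_mV_{m+1}+U_{m+1}V_m)=1,\qquad m!\,\big(mU_mV_m+(m+1)U_{m+1}V_{m-1}\big)=\Psi_m .
\end{equation}
Indeed, by the recurrences the first expression does not depend on $m$, and for $m=-1$ it is $H_0(\tau)+H_0(-\tau)=1$. The second has derivative $-m!U_mV_{m-1}=-\psi_m$ and vanishes at $+\infty$. Consequently
\begin{equation}\label{asym}
\Psi_m=m\tau^{-1}(1+\mO(\tau^{-2})),\qquad\psi_m=m\tau^{-2}(1+\mO(\tau^{-2})),\qquad\tau\ge1/C .
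\end{equation}

\section{Integrating out the large singular values}\label{reduce}

Let $1\le m<N$, and let $M^0$, $B^0$ be the upper left $m\times m$ blocks of $M$, $B$. Given $\eta\ge0$, put $h_i=(\lambda_i+\eta)^{-1}$ for $i>m$, and
\[
\cR=\sum_{j\le m<i}h_i(|B_{ij}|^2+|B_{ji}|^2),\qquad\cT=\sum_{i,j>m}h_ih_j|B_{ij}|^2,\qquad\beta=\sum_{i>m}s_ih_i^2B_{ii}.
\]
The functional $\langle\cdot\rangle$ is the tensor product of
\[
\bF[\varphi]=\int_0^\infty\varphi\, f(u)\prod_{i\le m}(\lambda_i+u)\,du,\qquad
\bG[\varphi]=\prod_{i>m}h_i^{-1}\int_{\Delta_N}\varphi\,e^{-\sum_i(\lambda_i+\eta)x_i}dx,
\]
where $f(u)=e^{-(u-\eta)}\prod_{i>m}(1+h_i(u-\eta))$.

Let $E_i,E,E'$ be independent standard exponential variables, and let $\varrho$ be the density of $S=\sum_{i>m}h_iE_i$. Suppose that $\varphi(x_1,\dots,x_m)$ is homogeneous of degree $k-m+1$. Writing $(x_1,\dots,x_m)=yw$ with $w\in\Delta_m$, we get $\bG[\varphi]=\Gamma(0)$, where
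\begin{equation}\label{Gam}
\Gamma(s)=\int_{\Delta_m}\varphi(w)\int_0^\infty y^ke^{-(\eta+\lambda\cdot w)y}\varrho(1-y-s)\,dy\,dw .
\end{equation}
Multiplying an exponential density of mean $h_i$ by $x/h_i$ convolves it with itself. So for $i,j>m$,
\begin{equation}\label{bias}
\bG[\varphi x_i]=h_i\,\E\,\Gamma(h_iE),\qquad\bG[\varphi x_ix_j]=(1+\delta_{ij})h_ih_j\,\E\,\Gamma(h_iE+h_jE').
\end{equation}

The first proposition covers the case where the $m$ smallest singular values are negligible.

\begin{prop}\label{A}
Assume $\lambda_m\le1$. Let $\theta\in[0,1]$ and $\kappa,h>0$ satisfy $\eta(1-\theta)=0$ and
\[
h_i\le h,\qquad\Big|\sum_{i>m}h_i-\theta\Big|\le h,\qquad\Big|\sum_{i>m}h_i^2-\kappa\Big|\le h^2,
\]
with $\epsilon_0=h/\sqrt\kappa$ small enough. Put
\[
\tau=\frac{1-\theta-\kappa\eta}{\sqrt\kappa},\quad\ell=1-\theta+\sqrt\kappa,\quad\epsilon=\frac h\ell,\quad\rho=\frac{\Psi_m(\tau)}{\sqrt\kappa},\quad\cZ=\frac{\psi_m(\tau)}\kappa .
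\]
Then $\ell\le3$, $\rho\asymp\eta+1/\ell$, $\cZ\asymp\ell^{-2}$, and
\[
\cL_M(B)=(\cR+\rho\cT+\cZ|\beta|^2)\big(1+\mO(\epsilon+\sqrt{\epsilon\kappa}/\ell+\lambda_m)\big)+\mO(\|B^0\|^2).
\]
\end{prop}

\begin{proof}
From $\sqrt\kappa\le\sum h_i+h\le1+2\epsilon_0\sqrt\kappa$ we get $\ell\le3$. Put $\omega=\eta+1/\ell\ge1/3$ and $\varepsilon=\epsilon+\lambda_m$, and let $\epsilon_i=h_i/\ell$.

\emph{Step 1: the Gaussian model.} Let $f^0(u)=\exp(-(1-\theta)(u-\eta)-\kappa(u-\eta)^2/2)$, and let $\varrho^0$ be the normal density with mean $\theta$ and variance $\kappa$. Treating the cases $\eta=0$ and $\theta=1$ separately, we find
\begin{align*}
a_k&:=\int_0^\infty u^kf^0\,du=e^{-\kappa\eta^2/2}\kappa^{-(k+1)/2}k!\,U_k\asymp\omega^k/\ell,\\
b_k&:=\int_0^\infty y^ke^{-\eta y}\varrho^0(1-y)\,dy=e^{\kappa\eta^2/2}\kappa^{k/2}k!\,V_k\asymp\omega^{-k-1}/\ell .
\end{align*}
By \eqref{wron},
\begin{equation}\label{ab}
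\cZ=\frac{a_mb_{m-1}}{(m-1)!},\qquad\rho=\frac{a_mb_m+\kappa a_{m+1}b_{m-1}}{(m-1)!},\qquad1=\frac{a_mb_{m+1}+\kappa a_{m+1}b_m}{m!}.
\end{equation}
Thus $\cZ\asymp\ell^{-2}$. Also $\rho\asymp\ell^{-2}(\omega^{-1}+\kappa\omega)\asymp\omega$, since either $\omega=1/\ell$ or $\kappa=\ell^2$.

\emph{Step 2: the $u$-integral.} Let $\tilde f$ be $f$ with at most two of the factors $1+h_i(u-\eta)=h_i/g_i$ omitted, and let $v=\ell(u-\eta)$. Taylor's formula gives
\[
\ln\tilde f=\ln f^0+\mO(\epsilon(|v|+|v|^3)),\qquad|v|\le\epsilon^{-1/3}.
\]
Both logarithms are concave and vanish at $v=0$. Negative $v$ occur only if $\theta=1$, so $\ln f^0\le-1/2$ at $|v|=1$. Hence $\tilde f,f^0\le Ce^{-|v|/4}$, and $|\tilde f-f^0|\le C\epsilon e^{-|v|/5}$ for all $u>0$. Also $1+u\le C\omega(1+|v|)$.

This gives the following rule for the products of $u$ and of distinct $g_i$'s that occur in \eqref{kc}. With relative error $\mO(\varepsilon)$, we may replace $g_i$ by $h_i$ for $i>m$, replace $g_i$ by $1/u$ for $i\le m$, and then replace $\bF[u^k]$ by $a_{m+k}$. The identity $g_i/h_i=1-(u-\eta)g_i$ gives more precisely, for $l\le m$ and distinct $i,j>m$,
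\begin{equation}\label{second}
\bF[g_lg_i]=h_i\bF[g_l](1+\mO(\epsilon_i)),\qquad\bF[g_ig_j]=h_ih_j\bF[1]\big(1+\gamma_i+\gamma_j+\mO(\epsilon_i\epsilon_j)\big),
\end{equation}
where $\gamma_i=\mO(\epsilon_i)$ does not depend on $j$.

\emph{Step 3: the $x$-integral.} We first show that
\begin{equation}\label{clt}
|\partial_x^j(\varrho-\varrho^0)(x)|\le C\epsilon_0\kappa^{-(j+1)/2}e^{-|x-\theta|/\sqrt\kappa},\qquad j=0,1,2 .
\end{equation}
Consider $\E e^{v(S-\theta)/\sqrt\kappa}=e^{-v\theta/\sqrt\kappa}\prod(1-vh_i/\sqrt\kappa)^{-1}$ on the lines $\operatorname{Re}v=\pm1$. For $|v|\le\epsilon_0^{-1/3}$ it equals $\exp(v^2/2+\mO(\epsilon_0|v|^3))$. Everywhere on these lines its modulus is at most $C\prod(1+h_i^2(\operatorname{Im}v)^2/4\kappa)^{-1/2}$. This is $\mO(|v|^{-7})$, since the $h_i^2$ can be split into seven groups of sum $\ge\kappa/8$. Fourier inversion gives \eqref{clt}.

Let $\varphi$ in \eqref{Gam} be a monomial of degree $\le2$. We claim that
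\begin{equation}\label{Gest}
\Gamma(0)=(1+\mO(\varepsilon))\,b_k\int_{\Delta_m}\varphi\,dw,\qquad|\Gamma^{(j)}(s)|\le C\ell^{-j}e^{s/\sqrt\kappa}\,b_k\quad(s\ge0,\ j\le2).
\end{equation}
In the first relation we may drop $e^{-y\lambda\cdot w}=1+\mO(\lambda_m)$, as $y\le1$ on the support of the integrand.

If $\tau\le1$, then $\ell\le2\sqrt\kappa$. By \eqref{clt}, $|\varrho^{(j)}(1-y-s)|\le C\ell^{-1-j}e^{-y/\ell}$, and $\varrho-\varrho^0$ obeys the same bound with an extra factor $\epsilon$. Integration gives \eqref{Gest}.

If $\tau>1$, then $\eta=0$, $1-\theta\ge\ell/2$ and $b_k\asymp\ell^k$. Split $y^ke^{-y\lambda\cdot w}$ smoothly into a part supported in $y\le\ell/4$ and a part supported in $y\ge\ell/8$. For the first part, the exponential in \eqref{clt} is at most $e^{(s-\ell/4)/\sqrt\kappa}$, which absorbs all powers of $\ell/\sqrt\kappa$. The second part is smooth on $\mathbf R$, with $j$-th derivative $\mO(\ell^{-j}(\ell+y)^k)$, and we move the derivatives in $s$ onto it. Since $\varrho-\varrho^0$ has integral zero, replacing $\varrho$ by $\varrho^0$ in this part costs $\mO(\epsilon_0\sqrt\kappa\,\ell^{k-1})=\mO(\epsilon\ell^k)$. This proves \eqref{Gest}.

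By \eqref{bias} and \eqref{Gest}, a factor $x_i$ with $i>m$ may be replaced by $h_i$, and $x_i^2$ by $2h_i^2$, with relative error $\mO(\epsilon_i)$. The bound on $\Gamma''$ controls $\Gamma(s+s')-\Gamma(s)-\Gamma(s')+\Gamma(0)$. So \eqref{second} also holds with $\bG,x$ in place of $\bF,g$.

\emph{Step 4: the coefficients $k_{ij}$.} We insert these rules in \eqref{kc} and use \eqref{ab}. For $i,j>m$,
\[
\frac{k_{ij}}{h_ih_j}=\frac{1+\mO(\varepsilon)}{(m-1)!}\big[a_mb_m+(\kappa+\mO(h^2))a_{m+1}b_{m-1}+\mO(h)a_mb_{m-1}\big]=\rho(1+\mO(\varepsilon)).
\]
For $j\le m<i$,
\[
\frac{k_{ji}}{h_i}=\frac{k_{ij}}{h_i}=\frac{1+\mO(\varepsilon)}{m!}\big[a_mb_{m+1}+(\kappa+\mO(h^2))a_{m+1}b_m+\mO(h)a_mb_m\big]=1+\mO(\varepsilon).
\]
For $i,j\le m$, $k_{ij}\le C(a_{m-1}b_{m+1}+\kappa a_mb_m)\le C$. So the first sum in \eqref{kc} equals $(\cR+\rho\cT)(1+\mO(\varepsilon))+\mO(\|B^0\|^2)$.

\emph{Step 5: the coefficients $c_{ij}$.} The sum $\beta$ may have cancellations, which is why \eqref{second} is needed. Let $\beta_i=s_ih_i^2B_{ii}$ and $\beta_*=\sum_{i>m}\epsilon_i|\beta_i|$. From $\lambda_ih_i\le1$ and the Cauchy--Schwarz inequality,
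\begin{equation}\label{CS}
\sum_{i>m}|\beta_i|^2\le h\cT,\qquad\beta_*^2\le2\kappa\ell^{-2}h\cT,\qquad\text{while}\quad\cZ h\le C\epsilon\rho .
\end{equation}
By \eqref{second} for $\bF$ and for $\bG$, the terms with $i,j>m$ in the second sum of \eqref{kc} add up to
\[
\langle1\rangle\Big(|\beta|^2+\mO\Big(|\beta|\beta_*+\beta_*^2+\sum|\beta_i|^2\Big)\Big),\qquad\langle1\rangle=\cZ(1+\mO(\varepsilon)).
\]
By \eqref{CS} this is $\cZ|\beta|^2+\mO(\varepsilon+\sqrt{\epsilon\kappa}/\ell)(\rho\cT+\cZ|\beta|^2)$.

For $i\le m<j$ we have $c_{ij}=h_j^2\langle g_ix_i\rangle(1+\mO(\epsilon_j))$, with $\langle g_ix_i\rangle\le Ca_{m-1}b_m\le C$. These terms contribute at most
\[
Cs_m\|B^0\|(|\beta|+\beta_*)\le C\|B^0\|^2+C\lambda_m\cZ(|\beta|^2+\beta_*^2).
\]
Finally $c_{ij}=\mO(1)$ for $i,j\le m$, and these terms contribute $\mO(\|B^0\|^2)$.
\end{proof}

In the second proposition, $\lambda_1,\dots,\lambda_m$ may have any size. Where $\lambda_m<\lambda_{m+1}$, let
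\[
F^\flat=\Phi_m(\lambda_1,\dots,\lambda_m)+\sum_{i>m}\ln\lambda_i .
\]
This is a smooth function of the matrix, as one sees by using smooth orthonormal frames of the singular subspaces. Let $\cL^\flat$ be its Levi form at $M$, evaluated on $B$.

\begin{prop}\label{B}
Take $\eta=0$, $\theta=\sum_{i>m}h_i$ and $\Lambda=1+\lambda_m$. If $\cR>0$ and $\varepsilon=\Lambda(\theta+\cT/\cR)$ is small enough, then $\cL_M(B)=\cL^\flat\,(1+\mO(\varepsilon))$.
\end{prop}

\begin{proof}
Note that $\lambda_m/\lambda_{m+1}\le\varepsilon$. By continuity we may assume that the $\lambda_i$ are positive and distinct. Let $\langle\cdot\rangle_m$ and $W_m$ be the objects of Section \ref{exact} for $M^0,B^0$.

\emph{Step 1: comparison with dimension $m$.} Let $\varphi(u,x_1,\dots,x_m)$ be homogeneous of degree $\le2$ in $x$. Suppose that $\varphi\prod_{i\le m}(\lambda_i+u)$ is a polynomial in $u$ of degree $\le m+1$ with non-negative coefficients. Then
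\begin{equation}\label{comp}
\langle\varphi\rangle=\langle\varphi\rangle_m(1+\mO(\Lambda\theta)).
\end{equation}
Indeed, $e^{-u}\le f\le e^{-(1-\theta)u}$. The inner integral in \eqref{Gam}, at $s=0$, lies between $e^{-\lambda\cdot w}(1-C\,\E S)$ and $e^{-\lambda\cdot w}\,\E e^{\lambda_mS}$. The same argument and \eqref{bias} allow up to two distinct extra factors $g_i$ and up to two extra factors $x_j$, with $i,j>m$. They multiply the right side by $h_i$ and $h_j$, with an additional $2$ for $x_j^2$.

Put $v=u\sum_{l\le m}g_lx_l$, $\rho_j=\langle vx_j\rangle_m$ and $\rho=\langle v\rangle_m$. On $\Delta_m$ we have $v\ge u/(\Lambda(1+u))$. Integrating monomial by monomial in $u$ gives
\begin{equation}\label{low}
\langle(1+u)\varphi\rangle_m\le C\Lambda\langle v\varphi\rangle_m\qquad\text{for }\varphi=1,\ x_j,\ g_ix_j\quad(i,j\le m).
\end{equation}
The contraction of $\Delta_m$ with ratio $1-1/(2\Lambda)$ towards the $j$-th vertex has its image in $\{x_j\ge1/(2\Lambda)\}$. It decreases $v\,e^{-\lambda\cdot x}dx$ by at most a bounded factor. Hence $\rho\le C\Lambda\rho_j$. From \eqref{kc}, \eqref{comp} and \eqref{low},
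\begin{equation}\label{kB}
k_{ij}=h_i\rho_j(1+\mO(\Lambda\theta))\quad(j\le m<i),\qquad k_{ij}\le C\rho h_ih_j\quad(i,j>m).
\end{equation}

\emph{Step 2: the form $\cL^\flat$.} Second order perturbation theory for $M+wB$ gives $\partial_w\lambda_i=s_iB_{ii}$ and
\[
\partial_w\partial_{\bar w}\lambda_i=|B_{ii}|^2+\sum_{j\ne i}\frac{\lambda_i}{\lambda_i-\lambda_j}(|B_{ij}|^2+|B_{ji}|^2).
\]
So a function $G(\lambda)$, with partial derivatives $G_i$, $G_{ij}$, has the Levi form
\begin{equation}\label{levi}
\sum_{i,j}(\delta_{ij}G_i+s_is_jG_{ij})B_{ii}\overline{B_{jj}}+\sum_{i\ne j}\frac{\lambda_iG_i-\lambda_jG_j}{\lambda_i-\lambda_j}|B_{ij}|^2 .
\end{equation}
We claim that $\rho_j=1-\lambda_j\partial_j\Phi_m$. To see this, take $N=m+1$ and let $\lambda_N\to\infty$. Then $F-\ln\lambda_N\to\Phi_m$, because the left side is a radial subharmonic function of $1/s_N\in\C$ with the value $\Phi_m$ at $0$. Since $F$ is plurisubharmonic, it is convex in the variables $\ln\lambda_i$, so the gradients in these variables converge too. By \eqref{levi}, $\lambda_Nk_{Nj}\to1-\lambda_j\partial_j\Phi_m$. By \eqref{kB} the limit is $\rho_j$, as claimed. For general $N$, \eqref{levi} now gives
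\begin{equation}\label{flat}
\cL^\flat=\cL_{M^0}(B^0)+\sum_{j\le m<i}\rho_j\frac{|B_{ij}|^2+|B_{ji}|^2}{\lambda_i-\lambda_j}.
\end{equation}
In particular $\cL^\flat\ge\rho\cR/(C\Lambda)$, so $\rho\cT\le C\varepsilon\cL^\flat$.

\emph{Step 3: the blocks of $B$.} The terms of $\langle W\rangle$ that involve only $B^0$ are
\[
\langle W_m\rangle+\sum_{i,j\le m<l}\langle ug_lx_lg_ix_j\rangle|B_{ij}|^2 .
\]
By Proposition \ref{KR}, \eqref{comp} applies to $W_m$. By \eqref{low}, the sum is $\mO(\Lambda\theta^2)\langle W_m\rangle_m$. So these terms give $\cL_{M^0}(B^0)(1+\mO(\varepsilon))$. By \eqref{kB}, the two off-diagonal blocks give the sum in \eqref{flat}, times $1+\mO(\varepsilon)$.

Split the last sum in \eqref{W} as $Z_0+Z_1$, according to $i\le m$ or $i>m$. The remaining terms are bounded by $C\rho\cT+\langle|Z_1|^2\rangle+2|\langle Z_0\bar Z_1\rangle|$. Since $g_i\le h_i$ for $i>m$,
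\[
\langle|Z_1|^2\rangle\le C\langle1\rangle_m\Big(\sum_{i>m}s_ih_i^2|B_{ii}|\Big)^2\le C\Lambda\rho\,\theta\cT\le C\varepsilon^2\cL^\flat .
\]
Also $\langle|Z_0|^2\rangle\le\langle W_m\rangle\le C\cL^\flat$. So the remaining terms are $\mO(\varepsilon)\cL^\flat$.
\end{proof}

\section{The average density}\label{final}

We return to the matrices $M,B$ of \eqref{xiL} and put $n=Nd$. Since $n\le CN\alpha$ and $r^N\le e^{-N\alpha}$, we have $X^2Y=(N\alpha)^6r^{2N}n^{-3}\le e^{-cn}$ for large $n$. Proposition \ref{sing} and Lemma \ref{kernel} give
\begin{equation}\label{small}
\lambda_m\le\frac{CX^2}{(N\alpha)^2},\qquad\|B^0\|^2\le\frac{C(N\alpha r^N)^2}{\delta^2}\le CX^2\xi_0 .
\end{equation}
The relative error $N\alpha^2r^N/d$ in \eqref{curv} is at most $e^{-cn}$, and also at most $C(X^2Y/n)^{1/2}$. It is therefore $\mO(X^2+\min(1,Y)/n)$. By \eqref{Ik},
\begin{equation}\label{YY}
\Theta\asymp N\delta^2/d\le CY,\qquad N\delta^2I_2(0)\asymp Y\xi_0 .
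\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) By \eqref{split}, \eqref{traces} and \eqref{small}, Proposition \ref{A} applies with
\[
\eta=t/\delta^2,\qquad\theta=N\delta^2I_1,\qquad\kappa=N\delta^4I_2,\qquad h=C\delta^2/D^2 .
\]
Indeed $\epsilon_0^2\asymp(N\min(D,1))^{-1}\le C/n$ by \eqref{Ik}. The parameter $\tau$ is that of the theorem. By \eqref{traces},
\[
\cT=N\delta^2I_2(1+\mO(1/n)),\qquad|\beta-N\delta^2\bar J|^2\le C\delta^4D^{-6}\le Ch\cT/n .
\]
Since $\cZ h\le C\epsilon\rho$, it follows that
\begin{equation}\label{MM}
\rho\cT+\cZ|\beta|^2=\cM\,(1+\mO(\epsilon+1/n)),\qquad\cM:=\sqrt{NI_2}\,\Psi_m(\tau)+\frac{N|J|^2}{I_2}\psi_m(\tau).
\end{equation}
Also $\epsilon+\sqrt{\epsilon\kappa}/\ell\le2\sqrt{\epsilon_0}\le Cn^{-1/4}$.

If $\Theta\le1$, then $t=0$ and $\cR$ is the left side of \eqref{curv}. With \eqref{small}, this proves \eqref{all}.

If $\Theta>1$, then $\ell=\sqrt\kappa$, and $\rho\asymp\eta+1/\ell$ gives
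\begin{equation}\label{Mlow}
\cM\ge(\sqrt{NI_2}+NtI_2)/C .
\end{equation}
Hence $\cR\le CD^{-2}\le Cn^{-1/2}\cM$. For $t\le d^2$ we have $\xi_0\le Cd^{-2}\le C\cM$, so $\|B^0\|^2\le CX^2\cM$. For $t\ge d^2$ we have $NtI_2\asymp NI_1=\delta^{-2}$, so $\|B^0\|^2\le e^{-cn}\cM$ by \eqref{small}. This completes the proof of \eqref{all}.

Now let $1-\Theta\ge n^{-1/2}$. Then $\theta=\Theta$, $h\asymp\Theta/n$, $\kappa\asymp\Theta^2/n$ and $\tau\ge1/C$. Therefore
\[
\epsilon+\frac{\sqrt{\epsilon\kappa}}\ell+\tau^{-2}\le\frac{C\Theta}{n(1-\Theta)^2}\le\frac{C\min(1,Y)}{n(1-\Theta)^2}.
\]
We have $\ddb\Theta=N\delta^2I_2$ and $|\partial_z\Theta|=N\delta^2|J|$. By \eqref{asym}, $\cM$ equals, up to a factor $1+\mO(\tau^{-2})$,
\begin{equation}\label{corr}
\frac{mN\delta^2I_2}{1-\Theta}+\frac{mN^2\delta^4|J|^2}{(1-\Theta)^2}=-m\,\ddb\ln(1-\Theta).
\end{equation}
By \eqref{YY} and $|J|^2\le I_1I_2$, this quantity lies between $Y\xi_0/C$ and $CY\xi_0(1-\Theta)^{-2}$. So the error $\cM/n$ in \eqref{MM} is at most $C\min(1,Y)n^{-1}(1-\Theta)^{-2}(\xi_0+\cM)$. Collecting the errors gives \eqref{sub}.

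(ii) Take $\eta=0$. By Proposition \ref{sing} and \eqref{YY}, $\sum h_i+\cT/\cR\le CY$. With \eqref{small}, the parameter of Proposition \ref{B} satisfies $\varepsilon\le C(Y+X^2Y)$. This proves \eqref{layer}. For $m=1$, direct integration gives $\rho_1=e^{-\lambda_1}$ and $\cL_{M^0}(B^0)=e^{-\lambda_1}|B_{11}|^2$. Then \eqref{flat} and \eqref{curv} give \eqref{layer1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The size of $\xi_0$ was found in Lemma \ref{kernel}. For small $Y$ we have $\Theta\le1/2$ by \eqref{YY}, and \eqref{corr} is $\asymp Y\xi_0$. It remains to apply \eqref{sub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $r_1,r_2$ with $|b/a|^{1/2}<r_1<r_2\le r_0$. On $[r_1,r_0]$, $X=X(r)$ is increasing for large $N$, and $Y\asymp N\delta^2/(1-r)$. So sufficiency follows from Theorem \ref{thm1}. For necessity we argue along subsequences.

Suppose first that $N\delta^2/(1-r_0)\ge c_1>0$. Then $X\to0$ uniformly on $\Sigma_{r_0}$, because $X^2Y\to0$ on its boundary. So \eqref{all} applies on $\Sigma_{r_0}$, with a relative error $o(1)$. As this set is connected, one of the following holds.
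\begin{itemize}
\item $\Theta\le1$ on $\Sigma_{r_0}$. Since $\rho\ge1/C$, \eqref{YY} gives $\cM\ge c_1\xi_0/C$ on the boundary.
\item $\Theta=1$ at some point. There $\cM\ge\sqrt{NI_2}/C\ge\sqrt n\,\xi_0/C$.
\item $\Theta(0)>1$. Then \eqref{Mlow} gives $\xi(0)\ge\min(\sqrt N,\delta^{-2})/C\to\infty$.
\end{itemize}
In each case $\xi/\xi_0$ does not tend to $1$ uniformly.

We may now assume that $Y\to0$ on $\Sigma_{r_0}$, so that \eqref{layer1} applies. Let $z\in\partial\Sigma_r$ with $r_1\le r\le r_0$. The roots satisfy $|\zeta_1|=r$ and $|\zeta_2/\zeta_1|\le1-1/C$, and $\phi(k)=(\zeta_1^{k+1}-\zeta_2^{k+1})/(\zeta_1-\zeta_2)$. Hence $|\phi(k)|\asymp r^k$ and $|\partial_z\ln\phi(N)|\asymp N$. For $A=P-z$ we have $\det A=(-a)^N\phi(N)$, and Cramer's rule gives
\[
-a\phi(N)A^{-1}(j,k)=\begin{cases}\phi(j-1)\phi(N-k),&j\le k,\\(b/a)^{j-k}\phi(k-1)\phi(N-j),&j>k.\end{cases}
\]
For $j>k$ both expressions are $\mO(r^{N+j-k})$. So this matrix differs by $\mO(r^N/\alpha)$ in norm from a rank one matrix of norm $\asymp1/\alpha$. Thus $\sigma_1\asymp\alpha r^N$.

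The proof of \eqref{traces} gives $\tr A^+=N\int(p-z)^{-1}d\mu+\mO(1/d)$, and the integral vanishes inside the ellipse. Therefore $|(e_1|f_1)|/\sigma_1=|\tr A^{-1}-\tr A^+|\asymp N$. By \eqref{layer1},
\[
\xi/\xi_0=e^{-\lambda_1}(1+\nu)(1+o(1)),\qquad\lambda_1\asymp X^2/(N\alpha)^2,\quad\nu\asymp X^2 .
\]
Suppose that $X(r_0)\ge c_1>0$. If $X(r_1)\le c_1$, choose $r$ with $X(r)=c_1$. On $\partial\Sigma_r$ we then have $\lambda_1\to0$ and $\nu\asymp1$. If $X(r_1)>c_1$, then $X(r_2)\ge e^{N/C}$, and $\xi/\xi_0\to0$ on $\partial\Sigma_{r_2}$. In both cases the uniform convergence fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The space $H^s(S^1)$ is an algebra of functions with summable Fourier coefficients. It is stable under smooth functions and under the Riesz projections. So $p-z=\zeta^mq\,q_+$, where $q^{\pm1}$ and $q_+^{\pm1}$ depend holomorphically on $z$ and are bounded in $H^s$ for $z\in\Omega$. The description of the kernel and the identity $\ddb\ln K=\|R\Pi\|_{\rm HS}^2$ hold as before, with $\|R\|\le C$. In place of \eqref{tails} we have $\|1_{>l}\Pi\|\le Cl^{-s}$, and $\|1_{>l}R\Pi\|\to0$ uniformly by compactness.

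We repeat the proof of Proposition \ref{sing} with $\chi_1=1_{[1,N]}$. The operators $[T,\chi]$ and $1_{>N}T\chi$, and their analogues for $T^t$, have norm at most $C\sum|p_l|\min(1,|l|/N)=o(1)$. We obtain $\sigma_{m+1}\ge1/C$, while $\sigma_m$ and the $(e_j|f_i)$ with $i,j\le m$ are $\mO(N^{-s})$. Relation \eqref{curv} holds with error $o(1)$. The difference between $A'$ and the circulant matrix has trace norm at most $C+\sum|p_l|\min(|l|,N)=o(N)$. By the resolvent identity, \eqref{traces} holds at $t=0$ with errors $o(N)$.

Apply Proposition \ref{A} with $\eta=0$, $\theta=\sum h_i=\Theta+o(1)$, $\kappa=\sum h_i^2$ and $h=h_{m+1}$. We have $N\delta^2=\mO(1)$, $\epsilon_0=\mO(N^{-1/2})$, $\tau\to+\infty$ and $\lambda_m+\|B^0\|^2\to0$. The result follows from \eqref{asym} and the identity \eqref{corr}.
\end{proof}

\end{document}
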